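\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Gc}{\overline{G}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Nordhaus-Gaddum bound for Kemeny's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Madras, Chan, Kempton, Kirkland and Knudson proved that Kemeny's constant satisfies $\min\{\K(G),\K(\Gc)\}=O(n)$ for graphs $G$ of order $n$ whose maximum degree is $n-\Omega(n)$ or $n-O(1)$. Li, Sun and Yang later removed the degree condition. We show that $\min\{\K(G),\K(\Gc)\}\le 5(n-1)$ for every graph. The proof consists of two short computations with the Laplacian matrix and has no case analysis.
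\end{abstract}

\section{Introduction}

Kemeny's constant is the expected time that a Markov chain needs to reach a target drawn from its stationary distribution \cite{KS}. For the random walk on a graph, a small value indicates that the graph is well connected.

Let $G$ be a connected simple graph on the vertex set $\{1,\dots,n\}$, with $m$ edges and degrees $d_1,\dots,d_n$. If $m_{i,j}$ is the mean first passage time from $i$ to $j$, then \emph{Kemeny's constant} is
\[
\K(G)=\sum_{j\ne i}\frac{d_j}{2m}\,m_{i,j},
\]
which does not depend on $i$. Let $r_{i,j}$ be the effective resistance between $i$ and $j$. Averaging over $i$ with weights $d_i/2m$ and using the commute time identity $m_{i,j}+m_{j,i}=2m\,r_{i,j}$ of \cite{CRRS} gives the standard formula
\begin{equation}\label{eq:res}
\K(G)=\frac{1}{2m}\sum_{i<j}d_id_j\,r_{i,j}.
\end{equation}
We set $\K(G)=\infty$ when $G$ is disconnected, and $\K(G)=0$ when $n=1$.

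A Nordhaus-Gaddum problem asks how the values of an invariant on $G$ and on its complement $\Gc$ constrain each other; see \cite{NG} and the survey \cite{AH}. For Kemeny's constant the problem was raised by Kim, Madras, Chan, Kempton, Kirkland and Knudson \cite{KMCKKK}. Their main theorem \cite[Theorem 3.1]{KMCKKK} provides, for each $0<U<1$, a constant $\Psi_U$ such that
\begin{equation}\label{eq:old}
\min\{\K(G),\K(\Gc)\}\le n\Psi_U\qquad\text{whenever the maximum degree of $G$ is at most $Un$.}
\end{equation}
Their proof combines an injection on spanning forests, Cheeger's inequality, and a five-step analysis of a sparse cut of $G$ and the walk across it in $\Gc$. It gives $\Psi_U$ of order $(1-U)^{-8}$. They also obtain linear bounds for joins and for maximum degree $n-O(1)$.

Li, Sun and Yang \cite{LSY} proved that $\min\{\K(G),\K(\Gc)\}\le(8+2\sqrt5)n-(10+2\sqrt5)$ for all graphs with $n\ge 2$. They divide into cases according to the diameter. For diameter two, a path-counting energy estimate yields $r_{i,j}\le(3+\sqrt5)(1/d_i+1/d_j)$. When $G$ and $\Gc$ both have diameter three, they use dominating pairs, eigenvalue interlacing, and the Nordhaus-Gaddum theorem of Kim and Madras \cite{KM} for the spectral gap of the walk.

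In this paper we work instead with the algebraic connectivity $\mu(G)$. Our main observation is that
\[
\K(G)\le\Bigl(1+\frac1{\mu(G)}\Bigr)(n-1),
\]
whatever the degrees may be. It then suffices to bound one of $\mu(G)$ and $\mu(\Gc)$ below by any positive constant, and this takes a few lines.

Both steps have precedents. Lov\'asz \cite{Lov} and von Luxburg, Radl and Hein \cite{LRH} compare $r_{i,j}$ with $1/d_i+1/d_j$ in terms of the spectral gap of the walk. We split off this main term as in \cite{LRH}, but estimate the remainder by means of $\mu(G)$, and we then sum over pairs as in \cite{LSY}. The lower bound on algebraic connectivity is not new. Afshari, Akbari, Moghaddamzadeh and Mohar \cite{AAMM} proved that $\max\{\mu(G),\mu(\Gc)\}\ge 2/5$, and Einollahzadeh and Karkhaneei \cite{EK} proved that $\mu(G)+\mu(\Gc)\ge1$. We need neither theorem. We use only the opening step of the argument in \cite{EK}, which we give in full.

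Section~\ref{sec:main} contains the whole proof of \eqref{eq:old}, with $\Psi_U=5$ and no degree condition. In Section~\ref{sec:app} we recover the other two linear bounds of \cite{KMCKKK} mentioned above and, with the help of a theorem from \cite{EK}, show that the best leading constant is $2$. Section~\ref{sec:disc} has some closing comments.

\subsection{Notation and preliminaries}

We write $N(i)$ for the neighbourhood of $i$, $e_i$ for the $i$th standard basis vector, $\one$ for the all-ones vector, and $\|\cdot\|$ for the Euclidean norm. Let $A=[a_{i,j}]$ be the adjacency matrix of $G$, let $D$ be the diagonal matrix of degrees, and let $L=D-A$ be the Laplacian, so that
\[
x^TLx=\sum_{\{i,j\}\in E(G)}(x_i-x_j)^2 .
\]
For $n\ge2$, the \emph{algebraic connectivity} $\mu(G)$ is the minimum of $x^TLx$ over unit vectors $x\perp\one$. It is the second smallest eigenvalue of $L$, and it is positive exactly when $G$ is connected \cite{Fie}.

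Suppose that $G$ is connected, and let $L^\dagger$ be the Moore-Penrose inverse of $L$. This symmetric matrix sends $\one$ to $0$ and inverts $L$ on $\one^\perp$, so its largest eigenvalue is $1/\mu(G)$. The effective resistance is $r_{i,j}=(e_i-e_j)^TL^\dagger(e_i-e_j)$.

\section{Nordhaus-Gaddum bound for arbitrary maximum degree}\label{sec:main}

\begin{theorem}\label{thm:main}
Every graph $G$ on $n$ vertices satisfies
\[
\min\{\K(G),\K(\Gc)\}\le 5(n-1).
\]
\end{theorem}

We deduce the theorem from the next two statements.

\begin{proposition}\label{prop:key}
Let $G$ be a connected graph on $n\ge2$ vertices, and let $\mu=\mu(G)$. Then
\[
r_{i,j}\le\Bigl(1+\frac1\mu\Bigr)\Bigl(\frac1{d_i}+\frac1{d_j}\Bigr)\quad\text{for all } i\ne j,
\qquad\text{and}\qquad
\K(G)\le\Bigl(1+\frac1\mu\Bigr)(n-1).
\]
\end{proposition}

\begin{lemma}[cf.\ \cite{EK}]\label{lem:mu}
Every graph $G$ on $n\ge2$ vertices satisfies $\mu(G)+\mu(\Gc)\ge\frac12$.
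\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$. By Lemma~\ref{lem:mu}, one of $G$ and $\Gc$ has algebraic connectivity at least $1/4$. That graph is connected, and by Proposition~\ref{prop:key} its Kemeny's constant is at most $5(n-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $i\ne j$ and put
\[
s=\frac1{d_i}+\frac1{d_j},\qquad b=e_i-e_j,\qquad h=\frac{e_i}{d_i}-\frac{e_j}{d_j}.
\]
Then $Ah=b-Lh$, and
\[
b^Th=s,\qquad
h^TLh=s+\frac{2a_{i,j}}{d_id_j}\ge s,\qquad
\|Ah\|^2=s-\frac{2\,|N(i)\cap N(j)|}{d_id_j}\le s .
\]
Since $LL^\dagger b=b$ and $LL^\dagger L=L$, it follows that
\[
r_{i,j}-s\;\le\; b^TL^\dagger b-2b^Th+h^TLh\;=\;(b-Lh)^TL^\dagger(b-Lh)\;\le\;\frac{\|Ah\|^2}{\mu}\;\le\;\frac s\mu .
\]
This is the first inequality. The second follows on substituting it into \eqref{eq:res}, because $\sum_{i<j}(d_i+d_j)=2m(n-1)$.
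\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mu}]
Let $x,y\perp\one$ be unit vectors attaining the minima that define $\mu(G)$ and $\mu(\Gc)$, respectively. Expanding, and using $\sum_i x_i=\sum_i y_i=0$, we obtain
\[
\sum_{i<j}(x_i-x_j)^2(y_i-y_j)^2=\|x\|^2\|y\|^2+2(x^Ty)^2+n\sum_i x_i^2y_i^2\;\ge\;1 .
\]
For $i\neq j$ we have $(x_i-x_j)^2\le 2(x_i^2+x_j^2)\le2$, and likewise $(y_i-y_j)^2\le2$. Each pair $\{i,j\}$ is an edge of $G$ or of $\Gc$, so
\[
1\;\le\;2\sum_{\{i,j\}\in E(G)}(x_i-x_j)^2+2\sum_{\{i,j\}\in E(\Gc)}(y_i-y_j)^2\;=\;2\mu(G)+2\mu(\Gc).\qedhere
\]
\end{proof}

\begin{remark}
Applying the eigenvalue bound directly to $b$ gives $r_{i,j}\le2/\mu$, and hence only $\K(G)\le 2m/\mu$. The proof above first takes one step of the random walk from $i$ and from $j$. This costs at most $s$, and it replaces $b$ by the difference $Ah$ of the uniform distributions on $N(i)$ and $N(j)$, whose squared norm is at most $s$. The reciprocal degrees in $s$ then offset the degree weights in \eqref{eq:res}.
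\end{remark}

\begin{corollary}
If $G$ and $\Gc$ are both connected, then $\K(G)\K(\Gc)\le\frac52n^4$.
\end{corollary}

\begin{proof}
Effective resistance is at most graph distance, so \eqref{eq:res} gives $\K(G)\le m(n-1)\le n^3/2$. Similarly $\K(\Gc)\le n^3/2$. Now apply Theorem~\ref{thm:main} to the smaller factor.
\end{proof}

\section{Applications}\label{sec:app}

Proposition~\ref{prop:key} converts any lower bound on $\mu(G)$ into an upper bound on $\K(G)$. We give three instances, none of which is needed for Theorem~\ref{thm:main}.

\subsection{Joins and graphs of diameter two}

The bound $\K(G)\le3n$ for joins is \cite[Theorem 4.1]{KMCKKK}. A linear bound for all graphs of diameter two was conjectured in \cite[Conjecture 6.1]{KMCKKK} and proved in \cite{LSY}, with the constant $3+\sqrt5$ in both inequalities below. Since a join has diameter at most two, the next corollary strengthens both results.

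\begin{corollary}\label{cor:diam}
Let $G$ be a graph on $n\ge2$ vertices with diameter at most two. Then $r_{i,j}\le2(1/d_i+1/d_j)$ for all $i\ne j$, and $\K(G)\le2(n-1)$.
\end{corollary}

\begin{proof}
It suffices to show that $\mu(G)\ge1$. This is known (see \cite{EK}), and we recall the argument. Let $x\perp\one$ be an eigenvector of $L$ for $\mu(G)$, with largest entry $x_u$ and smallest entry $x_v$. Then $x_u>x_v$ and
\[
\mu(G)(x_u-x_v)=\sum_{w\in N(u)}(x_u-x_w)+\sum_{w\in N(v)}(x_w-x_v).
\]
All terms on the right are nonnegative. As $u$ and $v$ are adjacent or have a common neighbour, the right side is at least $x_u-x_v$.
\end{proof}

\subsection{Graphs with maximum degree $n-O(1)$}

For these graphs, \cite[Corollary 2.7]{KMCKKK} bounds $\K(G)$ itself by $O(n)$. This also follows from Proposition~\ref{prop:key}.

\begin{corollary}
Let $G$ be a connected graph on $n\ge2$ vertices with maximum degree $n-1-k$. Then $\K(G)\le(k^2+k+2)(n-1)$.
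\end{corollary}

\begin{proof}
Let $v$ have maximum degree, and let $x\perp\one$ be a unit vector with $x^TLx=\mu(G)$. Then $\sum_w(x_w-x_v)^2=1+nx_v^2\ge1$. The neighbours of $v$ together contribute at most $\mu(G)$ to this sum. Each of the $k$ non-neighbours is joined to $v$ by a path with at most $k+1$ edges, so by the Cauchy-Schwarz inequality it contributes at most $(k+1)\mu(G)$. Hence $1/\mu(G)\le1+k(k+1)$.
\end{proof}

\subsection{Windmill graphs and the best leading constant}

Li, Sun and Yang \cite{LSY} ask for the best leading constant in a linear bound on $\min\{\K(G),\K(\Gc)\}$, and for a sharper constant in their resistance bound. The following graphs supply the lower bound for both questions.

\begin{example}\label{ex:wind}
For $n\ge5$, let $t=\lfloor\sqrt{n-1}\rfloor$ and $p=\lfloor(n-1)/t\rfloor$, so that $p=\sqrt n+O(1)$. Take $t$ disjoint cliques, each of order $p$ or $p+1$, with $n-1$ vertices in total. Let $W_n$ be their join with a single vertex. Then $W_n$ has diameter two, its complement is disconnected, and $2m\le(n-1)(p+2)$.

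The resistance between two vertices of $K_q$ is $2/q$, and resistances add across a cut vertex. So if $i$ and $j$ lie in different cliques, then
\[
r_{i,j}=\frac2{d_i+1}+\frac2{d_j+1},\qquad\text{where } d_i,d_j\in\{p,p+1\}.
\]
There are at least $(n-1)(n-p-2)/2$ such pairs, and each has $d_id_jr_{i,j}\ge4p^2/(p+2)$. By \eqref{eq:res},
\[
\K(W_n)\ge2(n-p-2)\Bigl(\frac p{p+2}\Bigr)^2=2n-O(\sqrt n).
\]
In particular, the constant $2$ is best possible in both inequalities of Corollary~\ref{cor:diam}.
\end{example}

For the matching upper bound we quote \cite[Theorem 2]{EK}: there is an absolute constant $C$ such that every graph on $n\ge2$ vertices satisfies
\begin{equation}\label{eq:EK}
\max\{\mu(G),\mu(\Gc)\}\ge1-Cn^{-1/3}.
\end{equation}

\begin{corollary}\label{cor:sharp}
Let $M_n$ be the maximum of $\min\{\K(G),\K(\Gc)\}$ over all graphs $G$ on $n$ vertices. Then
\[
2n-O(n^{1/2})\le M_n\le2n+O(n^{2/3}).
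\]
\end{corollary}

\begin{proof}
The lower bound is Example~\ref{ex:wind}, since $\K(\overline{W_n})=\infty$. For the upper bound, take $n$ large and repeat the proof of Theorem~\ref{thm:main} with \eqref{eq:EK} in place of Lemma~\ref{lem:mu}.
\end{proof}

\section{Discussion}\label{sec:disc}

The argument of Section~\ref{sec:main} controls every resistance, and not only their weighted average. It shows that one of $G$ and $\Gc$ is connected and satisfies $r_{i,j}\le5(1/d_i+1/d_j)$ for all pairs $i\ne j$, with resistances and degrees taken in that graph.

Corollary~\ref{cor:sharp} gives $M_n\sim2n$. Hence the bound $3(n-1)^2/(2(n+1))$, observed in \cite{KMCKKK} for graphs with at most nine vertices, does not persist for large $n$. We have not determined the second-order term of $M_n$. Also, the graphs $W_n$ have disconnected complements, so Corollary~\ref{cor:sharp} does not identify the best constant when $G$ and $\Gc$ are both required to be connected.

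\end{document}
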